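\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{{\bf x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Universal density estimation from an individual chaotic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
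We study density estimation when the data form an individual sequence
produced by an unknown deterministic system.  One scheme is shown to be
$L_1$ consistent for every sequence that (i) has a limiting density, and
(ii) is an orbit of a map with H\"older derivative whose Lyapunov exponents
under that density are positive.  No bound on the density, on the map, or
on the speed of mixing is needed, and critical points are unrestricted.
Corresponding schemes are given for regular orbits of nonuniformly
hyperbolic diffeomorphisms, and for scalar measurements of strange
attractors.  Consistent estimation is shown to be impossible if the
derivative is merely continuous, or if the exponents may vanish.
\end{abstract}

\section{Introduction}

Suppose that the relative frequencies of a sequence $x_1,x_2,\ldots$
converge to the probabilities assigned by a density $f$.  A basic question
of nonparametric statistics is whether $f$ can be recovered in $L_1$ from
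initial segments of the sequence.  For independent samples the answer is
yes for every $f$, and histograms suffice \cite{DevGyo85}.  Gy\"orfi
\cite{Gyo81} obtained consistent estimates for ergodic processes having a
square integrable conditional density given the past.

Some restriction on the dependence is necessary.  Adams and Nobel
\cite{AdaNob98} proved that no procedure succeeds for all ergodic
processes.  Nobel, Morvai and Kulkarni \cite{NMK98} removed probability
from the problem and considered individual sequences.  They found a
consistent scheme when a bound on the variation of $f$ is known in advance,
and proved that none exists when the variation is only known to be finite.
This leads one to ask for a natural class of individual sequences from
which the density can be learned with no quantitative prior information.

The principal source of non-random sequences with limiting densities is the
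iteration $x_{i+1}=T(x_i)$ of a chaotic map.  Here there is no conditional
density given the past.  Estimates of the invariant density have been
studied by Prieur \cite{Pri01}, by Chazottes, Collet and Schmitt
\cite{CCS05}, and by Maume-Deschamps \cite{Mau06}.  Hang, Steinwart, Feng
and Suykens \cite{HSFS18} proved $L_1$ consistency of kernel estimates when
correlations decay at a stretched exponential rate.  Dedecker and
Merlev\`ede \cite{DedMer17} allowed slow decay of certain dependence
coefficients, with a cell width matched to that decay.  These results
concern a random initial point and rest on quantitative control of the
dependence.  Adams and Nobel \cite{AdaNob01} estimated the map itself under
ergodicity alone, but assumed known bounds on the density.  An estimate of
the map does not by itself provide an estimate of the density, since
long-run frequencies can depend very irregularly on the map, even in the
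quadratic family \cite{HofKel90,RojYam20}.

We show that two qualitative properties of the system, a H\"older
derivative and nonzero Lyapunov exponents, can replace all such bounds.
When the exponents are positive, one scheme is consistent for {\em every}
orbit that has a limiting density, however slowly its frequencies converge
(Theorem \ref{thm1}).  For invertible systems there are schemes consistent
for every Lyapunov regular orbit, including the case in which only a scalar
function of the state is recorded (Theorem \ref{thm2}).  Almost sure
consistency for the corresponding ergodic processes follows, with no mixing
assumption (Corollary \ref{cor1}).  Neither of the two properties can be
omitted (Theorem \ref{thm3}).

\section{The Dynamical Setting}

The state space is the torus $\T^d=\R^d/\Z^d$, with Lebesgue measure
$\lambda$.  The dimension $d\ge1$ is fixed.  We write $\|\nu\|$ for the
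total variation norm of a measure, which is the $L_1$ norm of its density
when there is one.  The Kantorovich distance between probability measures
is denoted by $\rho$; it is convex and metrizes weak convergence.

Following \cite{NMK98}, a sequence $\bx=(x_1,x_2,\ldots)$ in $\T^d$ or $\R$
has {\em limiting density} $f$ if its empirical measures
$\hat\mu_n=n^{-1}\sum_{i\le n}\delta_{x_i}$ converge weakly to the
probability measure $\mu_f$ with density $f$.  A {\em scheme} is a sequence
of Borel functions $\phi_n(x:x_1,\ldots,x_n)$.  It is {\em $L_1$
consistent} for a class of sequences if
\[
\int|\phi_n(x:x_1,\ldots,x_n)-f(x)|\,dx\to0
\]
for every sequence in the class, $f$ being its limiting density.

A map is $C^{1+}$ if its derivative is H\"older continuous with some
positive exponent.  For an integer $M\ge1$ let $\cT_M$ be the set of $C^1$
maps $T:\T^d\to\T^d$ such that
\be\label{holder}
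\|DT(x)\|\le M,\qquad \|DT(x)-DT(y)\|\le M|x-y|^{1/M}
\ \mbox{ when } |x-y|\le1 .
\ee
Let $\cD_M$ be the set of diffeomorphisms with $T,T^{-1}\in\cT_M$.  These
sets are compact in the $C^1$ topology.  They increase to the sets of all
$C^{1+}$ maps and all $C^{1+}$ diffeomorphisms, respectively.

A $T$-invariant probability measure $\mu$ is {\em expanding} if its
Lyapunov exponents are almost everywhere positive, that is,
\[
\liminf_{n\to\infty}\frac1n\log\min_{|v|=1}|DT^n(x)v|>0
\quad\mbox{for $\mu$-almost every $x$.}
\]
Let $\Omega_E$ be the class of sequences $\bx$ with a limiting density $f$
such that $x_{i+1}=T(x_i)$ for some $C^{1+}$ map $T$ for which $\mu_f$ is
expanding.  Invariance of $\mu_f$ is automatic.  We do not assume that
$\mu_f$ is ergodic, and we impose no condition on the derivative along
$\bx$ itself.

The scheme for $\Omega_E$ looks for a cube on which $f$ is positive, and
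then transports the uniform distribution on that cube by a map that fits
the data.  Dyadic cubes will be closed, and those of {\em level} $k$ have
side $2^{-k}$.  A {\em hypothesis} is a pair $(M,Q)$ consisting of a
positive integer and a dyadic cube.  Let $\F_n(M,Q)$ be the set of
$S\in\cT_M$ such that $S(x_i)=x_{i+1}$ for $i<n$ and
\be\label{cover}
Q\subseteq\bigcup_{0\le j\le 2^{(d+1)k}}S^j(A)
\quad\mbox{for every dyadic $A\subseteq Q$ of level $k\ge M$.}
\ee
Condition (\ref{cover}) is preserved by uniform limits, so $\F_n(M,Q)$ is
compact.  The hypothesis {\em survives} at time $n$ if
\be\label{survive}
\F_n(M,Q)\ne\emptyset\quad\mbox{and}\quad
\hat\mu_m(Q)\ge 1/M\ \mbox{ for } M\le m\le n .
\ee
Fix an enumeration of the hypotheses.  As in Gold's method of
identification \cite{Gol67}, select the first one $(M,Q)$ that survives.
Let $\lambda_Q$ be the uniform distribution on $Q$, and define
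\[
\nu_N(S)=\frac1N\sum_{j=0}^{N-1}(S^j)_*\lambda_Q ,
\]
\be\label{Nn}
N_n=\max\big\{N\le n:\ \|\nu_N(S)-\nu_N(S')\|\le 1/N
\mbox{ for all } S,S'\in\F_n(M,Q)\big\}.
\ee
Choose $S_n\in\F_n(M,Q)$, and let $\phi_n^*$ be the density of the
absolutely continuous part of $\nu_{N_n}(S_n)$.  If no hypothesis survives,
put $\phi_n^*=0$.

\begin{thm}\label{thm1}
The scheme $\Phi^*=\{\phi_n^*\}$ is $L_1$ consistent for $\Omega_E$.
\end{thm}

\head{Example:} The theorem applies to bounded orbits of $C^{1+}$ maps of
$\R^d$.  Indeed, the least integer bound on the data is eventually
constant, and after rescaling by it and cutting off the map one obtains an
orbit on the torus.  When $d=1$ the theorem thus covers every orbit of a
$C^{1+}$ interval map whose limiting density is ergodic and satisfies
$\int f\log|T'|>0$.  It also covers every orbit with a limiting density of
a $C^{1+}$ circle map that has $T'>1$ except at one neutral fixed point.
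Critical points and neutral fixed points commonly produce unbounded
densities, which belong to none of the variation classes of \cite{NMK98}.

\medskip
We turn to invertible systems.  For an ergodic measure $\mu$ of a $C^1$ map
$T$, the sum of the $j$ largest Lyapunov exponents is
\[
\Lambda_j(T,\mu)=\inf_N\frac1N\int\log\|\wedge^jDT^N\|\,d\mu,
\qquad 1\le j\le d .
\]
Put $m_n(T,z)=n^{-1}\sum_{i=0}^{n-1}\delta_{T^iz}$.  A point $z\in\supp\mu$,
and its orbit, are called {\em regular} for $\mu$ if
\[
m_n(T,z)\to\mu\quad\mbox{and}\quad
\frac1n\log\|\wedge^jDT^n(z)\|\to\Lambda_j(T,\mu)\ \mbox{ for all } j .
\]
By the theorems of Birkhoff and Kingman, $\mu$-almost every point is
regular.

An ergodic measure of a diffeomorphism is {\em hyperbolic} if none of its
exponents is zero.  Its unstable and stable Oseledets spaces are denoted by
$E^u(x)$ and $E^s(x)$.  It is an {\em SRB measure} if its entropy is
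positive and equals the sum of its positive exponents.  We call a measure
{\em thick} if no nonempty relatively open subset of its support lies in a
$C^1$ hypersurface.  Absolutely continuous measures are thick.  So are SRB
measures when $d=2$, since at almost every point the support accumulates
along both the stable and the unstable curve.

Let $\Omega_C$ be the class of regular orbits of ergodic, hyperbolic,
absolutely continuous measures of $C^{1+}$ diffeomorphisms of $\T^d$.  Let
$\Omega_S$ be the class of real sequences $x_i=g(T^{i-1}z)$ such that
\begin{itemize}
\item[(S1)] $T$ is a $C^{1+}$ diffeomorphism of $\T^d$, and $z$ is regular
for a thick, ergodic, hyperbolic SRB measure $\mu$;
\item[(S2)] $g:\T^d\to\R$ is $C^{1+}$, and the restriction of $Dg(x)$ to
$E^u(x)$ is nonzero for $\mu$-almost every $x$;
\item[(S3)] the delay map $\Psi_L=(g,g\circ T,\ldots,g\circ T^L)$ is an
embedding for some $L$.
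\end{itemize}
Condition (S3) is the usual assumption in the analysis of chaotic time
series, and holds for generic smooth pairs $(T,g)$ by Takens' theorem
\cite{Tak81}.  The measure $\mu$ in (S1) may be singular.  None of $T$,
$g$, $z$ and $L$ is known to the statistician.

\begin{thm}\label{thm2}
{\rm (a)} There is an $L_1$ consistent scheme for $\Omega_C$.

\noindent
{\rm (b)} Every sequence in $\Omega_S$ has a limiting density, and there is
an $L_1$ consistent scheme for $\Omega_S$.
\end{thm}

Since almost every point is regular, the two theorems give the following
stochastic result.

\begin{cor}\label{cor1}
Let $Z_{i+1}=T(Z_i)$ be a stationary ergodic process with marginal $\mu$,
where $T$ is $C^{1+}$.  Suppose that $X_i=Z_i$ and that $\mu$ is absolutely
continuous and is either expanding, or hyperbolic with $T$ a
diffeomorphism.  Alternatively, suppose that $X_i=g(Z_i)$ with $T,g,\mu$ as
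in {\rm (S1)--(S3)}.  Then the corresponding scheme above converges in
$L_1$ to the density of $X_1$ with probability one.
\end{cor}

\head{Remark:} The choices made by the schemes can be taken to be Borel.
The sets of fitted models are sections of a closed subset of the product of
the data space with a compact metric space.  They therefore admit Borel
selections, and suprema over them of lower semicontinuous functions are
Borel.  Jointly measurable densities are obtained as limits along dyadic
cubes.  If a histogram is preferred, one may report the dyadic histogram of
level at most $n$ that is nearest to $\phi_n$ in $L_1$.  This is again
consistent, because the error of the best such histogram tends to zero.  We
make no claim about rates of convergence or computational cost.

\medskip
The assumptions on smoothness and on the exponents are both needed.

\begin{thm}\label{thm3}
There is no $L_1$ consistent scheme for the regular orbits of ergodic,
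absolutely continuous measures in either of the following cases:

\noindent
{\rm (a)} the map is an unknown $C^1$ map of the circle with $T'>1$
everywhere;

\noindent
{\rm (b)} the map is an unknown $C^\infty$ diffeomorphism of $\T^2$, and
the exponents of the measure are zero.
\end{thm}

We do not know whether the requirement on the growth of $DT^n(z)$, which is
absent from Theorem \ref{thm1}, can be removed from Theorem \ref{thm2}.
The three theorems are proved in Sections \ref{PT1}, \ref{PT2} and
\ref{PT3}.

\section{Proof of Theorem \protect\ref{thm1}}\label{PT1}

\head{Definition:} Let $T\in\cT_M$ and $\alpha=1/M$.  A {\em backward
orbit} is a sequence $\omega=(\omega_0,\omega_1,\ldots)$ with
$T\omega_n=\omega_{n-1}$.  Suppose that $DT$ is invertible along $\omega$.
For $m\le n$ put $A_{m,n}=DT^{n-m}(\omega_n)$ and $A_{n,m}=A_{m,n}^{-1}$.
Let $P_n$ be projections of $\R^d$ with $A_{m,n}P_n=P_mA_{m,n}$, and let
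$E_n$ be the range of $P_n$.  Given $\chi>0$, put
$\epsilon=\alpha\chi/10$ and $\gamma=\chi-\epsilon$, so that
$\alpha\gamma\ge9\epsilon$.  The backward orbit is {\em $(\chi,K)$-good} if
\be\label{good}
\|A_{n,m}P_m\|\le Ke^{-\chi(n-m)+\epsilon n},\qquad
\|A_{m,n}(I-P_n)\|\le Ke^{\epsilon n}\qquad(0\le m\le n).
\ee

The first lemma is a form of Pesin's unstable manifold theorem
\cite{BarPes07}.  We include a proof, by Perron's method, because we need
constants that do not depend on $T$.

\begin{lem}\label{discs}
There are $r_0,C>0$, depending only on $d,M,\chi,K$, with the following
property.  If $\omega$ is $(\chi,K)$-good and $r\le r_0$, there are $C^1$
maps $y_n:\{v\in E_0:|v|<r\}\to\T^d$ such that $y_n(0)=\omega_n$,
$T\circ y_n=y_{n-1}$, and

\noindent
{\rm (a)} $\|Dy_n(v)\|\le Ce^{-\gamma n}$;

\noindent
{\rm (b)} $|Dy_0(v)a-a|\le Cr^\alpha|a|$ for $a\in E_0$;

\noindent
{\rm (c)} $\sum_{n\ge1}|\log(J_n(v)/J_n(0))|\le Cr^\alpha$, where $J_n(v)$
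is the Jacobian of $DT(y_n(v))$ on the range of $Dy_n(v)$.

\noindent
If $P_0=I$ then $y_0(v)=\omega_0+v$.
\end{lem}

\head{Proof:} Write $y_n=\omega_n+z_n$.  The equation $Ty_n=y_{n-1}$ becomes
$z_{n-1}=A_{n-1,n}z_n+R_n(z_n)$, where $R_n(0)=0$, $DR_n(0)=0$, and $DR_n$
is $\alpha$-H\"older with constant $M$.  By (\ref{good}), sequences
$z_n,q_n=O(e^{-\gamma n})$ satisfy $z_{n-1}=A_{n-1,n}z_n+q_n$ for all $n>l$
if and only if, for all $n\ge l$,
\be\label{voc}
z_n=A_{n,l}P_lz_l-\sum_{l<m\le n}A_{n,m-1}P_{m-1}q_m
+\sum_{m>n}A_{n,m-1}(I-P_{m-1})q_m .
\ee
Denote the contribution of the two sums by $(G_lq)_n$.  The coefficient of
$q_m$ has norm at most $Ke^{-\gamma(n-m)+\epsilon m}$.  Hence
\be\label{green}
|q_m|\le be^{-9\epsilon m-\gamma(m-l)}\ \ (m>l)
\quad\Longrightarrow\quad
|(G_lq)_n|\le Cbe^{-8\epsilon l-\gamma(n-l)}\ \ (n\ge l).
\ee

Use the norm $\|z\|=\sup_ne^{\gamma n}|z_n|$.  On the ball $\|z\|\le2Kr$ we
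have $\|DR_m(z_m)\|\le Cr^\alpha e^{-9\epsilon m}$.  By (\ref{green}), for
small $r$ the map
\[
z\mapsto\big(A_{n,0}v+(G_0R(z))_n\big)_{n\ge0}
\]
is a $C^1$ self-map of this ball with Lipschitz constant at most $1/2$.
Its fixed point $z(v)$ is a $C^1$ function of $v$, satisfies (a), and has
$z(0)=0$ and $P_0z_0(v)=v$.

For $a\in E_0$ the vectors $w_n=Dz_n(v)a$ satisfy (\ref{voc}) with
$q_m=DR_m(z_m)w_m$.  Put $s_l=\sup_{n\ge l}e^{\gamma(n-l)}|w_n|<\infty$.
Then $s_l\le Ke^{\epsilon l}|w_l|+Cr^\alpha s_l$ by (\ref{good}) and
(\ref{green}), so $s_l\le2Ke^{\epsilon l}|w_l|$.  Taking $n=l$ in
(\ref{voc}) gives
\[
|w_l-P_lw_l|\le Cr^\alpha e^{-8\epsilon l}s_l
\le Cr^\alpha e^{-7\epsilon l}|w_l| .
\]
The case $l=0$ yields (b), and it follows that every $Dy_l(v)$ is
injective.  The range of $Dy_l(v)$ is therefore the graph of a linear map
$B:E_l\to E_l^\perp$ of norm $O(r^\alpha e^{-7\epsilon l})$.  On $E_l$ the
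maps $DT(y_l(v))(I+B)$ and $A_{l-1,l}$ differ by
$O(r^\alpha e^{-7\epsilon l})$, and the least singular value of the latter
is at least $K^{-1}e^{-\epsilon l}$.  Thus
$J_l(v)/J_l(0)=1+O(r^\alpha e^{-6\epsilon l})$, which gives (c). $\Box$

\medskip
The next lemma is the main step.  Lower bounds like (a) are familiar for
interval maps (cf.\ \cite{Led81}).  The point of (b) is that its time bound
is the same for all systems, however slowly they mix.  This is what allows
a false hypothesis to be refuted by finitely many observations.

\begin{lem}\label{cubes}
Let $\mu=\mu_f$ be an expanding invariant measure of a $C^{1+}$ map $T$.
Then $\mu$-almost all of $\T^d$ is covered by dyadic cubes $Q$ such that

\noindent
{\rm (a)} $f$ is almost everywhere bounded below on $Q$ by a positive
constant;

\noindent
{\rm (b)} for all large $k$ and every dyadic $A\subseteq Q$ of level $k$,
there is $n\le2^{(d+1)k}$ with $Q\subseteq T^n(A)$.
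\end{lem}

\head{Proof:} Let $\tilde\mu$ be the measure on backward orbits under which
each $\omega_n$ has law $\mu$.  It is preserved by the invertible map
$\tilde T\omega=(T\omega_0,\omega_0,\omega_1,\ldots)$.  On almost every
ergodic component the exponents are positive, so that $\log|\det DT|$ and
$\log\|DT^{-1}\|$ are integrable, and $\log\|(DT^N)^{-1}\|$ has negative
mean for some $N$.  Split $A_{n,m}$ into blocks of length $N$, average over
the $N$ possible alignments, and apply Birkhoff's theorem.  This gives,
almost surely, $\log\|A_{n,m}\|\le-\chi(n-m)+o(n)$ uniformly in $m\le n$,
for some rational $\chi>0$.  Hence almost every $\omega$ is
$(\chi,K)$-good, with $P_n=I$, for one of countably many pairs $(\chi,K)$.

Fix such a pair and let $G$ be its set of good orbits.  Choose $r\le r_0$
so that the bound in Lemma \ref{discs}(c) is below $\frac12\log2$.  Let $Q$
be a dyadic cube of diameter less than $r$, with interior $Q^\circ$, such
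that
\[
\beta=\tilde\mu(G\cap\{\omega_0\in Q^\circ\})>0 .
\]
The cubes arising in this way cover $\mu$-almost every point, so it is
enough to prove (a) and (b) for $Q$.

A {\em branch of order $n$} is a sequence of $C^1$ maps
$\psi_0={\rm id},\psi_1,\ldots,\psi_n$ on $Q$ such that
\[
T\psi_i=\psi_{i-1},\qquad \diam\psi_i(Q)\le Ce^{-\gamma i},\qquad
\max_Q|\det D\psi_i|\le2\min_Q|\det D\psi_i| .
\]
Since $T^n\psi_n={\rm id}$, the map $T^n$ is locally invertible at each
point of $\psi_n(Q)$.  As $Q$ is connected, two branches of order $n$
either coincide or have disjoint images $\psi_n(Q)$.  Let $U_n$ be the
union of the open sets $\psi_n(Q^\circ)$.  The events
$\{\omega_n\in U_n\}$ decrease to a set $\Gamma$.  By Lemma \ref{discs},
$\Gamma$ contains $G\cap\{\omega_0\in Q^\circ\}$, so $\mu(U_n)\ge\beta$.

Replace $f$ on each set $\psi_n(Q^\circ)$ by its average there.  The
resulting change tends to zero in $L_1$ as $n\to\infty$, as one sees by
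approximating $f$ by a continuous function.  For a Borel set $B\subseteq Q$,
the fraction of the volume of $\psi_n(Q^\circ)$ occupied by $T^{-n}B$ is at
least $\lambda(B)/(2\lambda(Q))$.  With $c=\beta/(2\lambda(Q))$ we obtain
\be\label{lower}
\tilde\mu(\Gamma\cap\{\omega_0\in B\})
=\lim_{n\to\infty}\mu(U_n\cap T^{-n}B)\ge c\lambda(B).
\ee
In particular $f\ge c$ almost everywhere on $Q$.

Now let $A\subseteq Q$ have level $k$, and let $B$ be the concentric cube
of half the side.  Choose $j=O(k)$ with $Ce^{-\gamma j}<2^{-k-2}$.  Let
$\tau_j$ be the time of the $j$th return to $\Gamma$ under $\tilde T$.  By
Kac's formula and the invariance of the first return map,
$\int_\Gamma\tau_j\,d\tilde\mu\le j$.  By (\ref{lower}) there is thus an
$\omega\in\Gamma$ with $\omega_0\in B$ for which $n=\tau_j(\omega)$
satisfies
\[
j\le n\le\frac{j}{c\lambda(B)}=O(k2^{dk}).
\]
The backward orbit $\tilde T^n\omega$ lies in $\Gamma$, and its $n$th term
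is $\omega_0$.  So $\omega_0\in\psi_n(Q)$ for some branch of order $n$.  As
$\diam\psi_n(Q)<2^{-k-2}$, we have $\psi_n(Q)\subseteq A$, and therefore
$Q\subseteq T^n(A)$. $\Box$

\begin{lem}\label{ergodic}
If $\bx\in\Omega_E$ is an orbit of $T$ as in the definition of $\Omega_E$,
then its limiting measure $\mu$ is ergodic.
\end{lem}

\head{Proof:} Suppose that $Y$ is invariant and $0<\mu(Y)<1$.  Let $\mu_1$
and $\mu_2$ be the normalized restrictions of $\mu$ to $Y$ and to its
complement.  Lemma \ref{cubes}(a) gives cubes $Q_1,Q_2$ on which their
respective densities are almost everywhere positive.  Then
$Q_1\subseteq\supp\mu_1$, while $Q_2^\circ$ is disjoint from $\supp\mu_1$.
Since $\mu(Q_1^\circ)>0$, some term of $\bx$ lies in $\supp\mu_1$.  This
set is forward invariant, so all later terms avoid $Q_2^\circ$.  That
contradicts $\mu(Q_2^\circ)>0$. $\Box$

\head{Proof of Theorem \ref{thm1}:} Let $\bx\in\Omega_E$, with map $T$ and
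limiting measure $\mu=\mu_f$.  If $Q'$ is one of the cubes of Lemma
\ref{cubes} and $M'$ is large, then $(M',Q')$ survives at all times.  A
hypothesis that fails once fails at all later times.  The selected
hypothesis is therefore eventually equal to a fixed pair $(M,Q)$ that
always survives.  The compact sets $\F_n=\F_n(M,Q)$ decrease to a nonempty
set $\F_\infty$.  Each $S\in\F_\infty$ agrees with $T$ on the closure of
$\bx$, and hence
\be\label{agree}
S^j=T^j\ \mbox{ on } \supp\mu\quad\mbox{for all } j\ge0 .
\ee

We claim that $f>0$ almost everywhere on $Q$.  By (\ref{survive}),
$\mu(Q)\ge1/M$.  By Lemma \ref{cubes}(a), $Q$ therefore contains a dyadic
cube $A$, of level at least $M$, on which $f>0$ almost everywhere.  In
particular $A\subseteq\supp\mu$, so (\ref{cover}) and (\ref{agree}) give
$Q\subseteq\bigcup_jT^j(A)$.  If $B\subseteq Q$ and $\mu(B)=0$, then each
set $A\cap T^{-j}B$ is null for $\mu$, and hence for $\lambda$.  The images
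of these sets under the Lipschitz maps $T^j$ cover $B$.  Thus
$\lambda(B)=0$, and the claim follows.

Now $\lambda_Q\ll\mu$, and $\mu$ is ergodic by Lemma \ref{ergodic}.  The
mean ergodic theorem for the transfer operator on $L_1(\mu)$ gives
\be\label{mean}
\|\nu_N(T)-\mu\|\to0\quad\mbox{as } N\to\infty .
\ee
Also $Q\subseteq\supp\mu$, so $\nu_N(S)=\nu_N(T)$ for all $S\in\F_\infty$.

Next we show that, for fixed $N$,
\be\label{fixedN}
\sup_{S\in\F_n}\|\nu_N(S)-\nu_N(T)\|\to0\quad\mbox{as } n\to\infty .
\ee
By compactness it is enough to consider $S_n\in\F_n$ converging in $C^1$,
along a subsequence, to a member of $\F_\infty$.  Then $S_n^j\to T^j$ in
$C^1$ on $Q$.  As $\mu$ is expanding, $\det DT^j\ne0$ almost everywhere on
$Q$.  Apart from a set of arbitrarily small volume, $Q$ is thus a finite
disjoint union of closed balls on each of which $DT^j$ is close to one
invertible matrix.  On each ball $T^j$ is a diffeomorphism, and so is
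$S_n^j$ for large $n$.  The change of variables formula shows that
$\|(S_n^j)_*\lambda_Q-(T^j)_*\lambda_Q\|\to0$, which proves
(\ref{fixedN}).

It follows from (\ref{fixedN}) that $N_n\to\infty$.  Since
$\F_\infty\subseteq\F_n$, definition (\ref{Nn}) gives
\[
\int|\phi_n^*-f|\,d\lambda\le\frac1{N_n}+\|\nu_{N_n}(T)-\mu\|
\]
for large $n$, and the right side tends to zero by (\ref{mean}). $\Box$

\section{Proof of Theorem \protect\ref{thm2}}\label{PT2}

For invertible maps small cubes need not grow to cover large ones, and a
different scheme is required.  It matches the exponents as well as the
frequencies of the data, and rests on the following continuity property.

\begin{prop}\label{cont}
Let $T_k\in\cD_M$ converge to $T$ in $C^1$, and let $\mu_k,\mu$ be ergodic
hyperbolic measures of $T_k,T$.  Suppose that $\mu_k\to\mu$ weakly and that
$\Lambda_j(T_k,\mu_k)\to\Lambda_j(T,\mu)$ for every $j$.

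\noindent
{\rm (a)} If the measures are absolutely continuous, then
$\|\mu_k-\mu\|\to0$.

\noindent
{\rm (b)} If they are SRB measures, if $g_k\to g$ in $C^1$, and if $g$
satisfies {\rm (S2)}, then $g_*\mu$ has a density and
$\|(g_k)_*\mu_k-g_*\mu\|\to0$.
\end{prop}

We use the standard theory of the unstable manifolds $W^u(x)$
\cite{BarPes07}, and two published facts about $C^{1+}$ diffeomorphisms.
\begin{itemize}
\item[(F1)] The entropy of an ergodic absolutely continuous measure is the
sum of its positive exponents (Pesin's formula; see \cite{Man81}).
Applying this also to $T^{-1}$, one sees that such a measure, if
hyperbolic, is an SRB measure for both $T$ and $T^{-1}$.
\item[(F2)] For an ergodic hyperbolic SRB measure there is a measurable
partition $\xi$ with the following properties.  For almost every $x$, the
atom $\xi(x)$ lies in $W^u(x)$ and contains a neighborhood of $x$ in
$W^u(x)$.  The conditional measure on $\xi(x)$ has a density $h$ with
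respect to leaf volume, and
$h(y)/h(x)=\prod_{n\ge1}J^u(T^{-n}x)/J^u(T^{-n}y)$, where $J^u$ is the
Jacobian of $T$ along unstable manifolds \cite{Led84,LedYou85,Bro22}.
\end{itemize}

In Lemmas \ref{blocks} and \ref{parts} we keep the hypotheses of
Proposition \ref{cont} and assume that all the measures are SRB measures.
We write $E_k^u,E_k^s$ for the Oseledets spaces of $\mu_k$.  For large $k$
the dimension of $E_k^u$ equals $u=\dim E^u$.  Statements like Lemma
\ref{blocks} appear in the work of Buzzi, Crovisier and Sarig \cite{BCS25}
and of Burguet, Liao and Tong \cite{BLT26}.

\begin{lem}\label{blocks}
The law of $(x,E_k^u(x),E_k^s(x))$ under $\mu_k$ converges weakly to that
of $(x,E^u(x),E^s(x))$ under $\mu$.  Moreover, there is $\chi>0$ such that
for each $\eta>0$ one can find $K$ with the following property.  For all
large $k$, the backward orbit $(T_k^{-n}x)_{n\ge0}$ is $(\chi,K)$-good with
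$\mu_k$-probability at least $1-\eta$, where $P_n$ is the projection onto
$E_k^u$ along $E_k^s$.
\end{lem}

\head{Proof:} Any limit of these laws is a distribution of triples
$(x,E,F)$ that is invariant under the action of $(T,DT)$ and has first
marginal $\mu$.  Under it, the logarithm of the Jacobian of $DT$ on $E$ has
mean $\lim_k\Lambda_u(T_k,\mu_k)=\Lambda_u(T,\mu)$.  By Birkhoff's theorem,
the exponential growth rate of the Jacobian of $DT^{-n}$ on $E$ has mean
$-\Lambda_u(T,\mu)$.  By Oseledets' theorem this rate is at least
$-\Lambda_u(T,\mu)$, with equality only if $E=E^u(x)$.  Hence $E=E^u(x)$
almost surely.  In the same way, using forward iterates, $F=E^s(x)$.

Let $\chi>0$ be less than the least positive exponent of $\mu$.  With
$\omega_n=T_k^{-n}x$, define
\begin{align*}
c_k(x)={}&\big[\chi N+\log\|DT_k^{-N}(x)|_{E_k^u}\|\big]^+
+\log^+\|DT_k^N(\omega_N)|_{E_k^s}\|\\
&+2\log M\cdot\#\{1\le i\le N:\|P_i\|>R\}.
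\end{align*}
For the limiting system the first two terms have mean $o(N)$.  Choose $N$
and then $R$ large.  By the weak convergence just proved, for all large $k$
we have $\int c_k\,d\mu_k\le\eta\epsilon N/8$ and
$\mu_k\{\|P_0\|>R\}\le\eta/2$.  Apply the maximal ergodic inequality to
$T_k^{-N}$.  With probability at least $1-\eta$,
\[
\|P_0\|\le R\quad\mbox{and}\quad
\sum_{j<q}c_k(\omega_{jN})\le q\epsilon N/4\ \mbox{ for all } q\ge1 .
\]
On this event let $m\le n$, and put $s=\epsilon(n+N)/4$.  Since
$\|P_i\|\le M^2\|P_{i-1}\|$, the third term of $c_k$ gives
$\|P_i\|\le Re^s$ for $i\le n$.  Split $[m,n]$ into blocks $[jN,(j+1)N]$
and at most two shorter intervals.  The first two terms of $c_k$ give
\[
\|A_{n,m}|_{E_k^u}\|\le C_Ne^{-\chi(n-m)+s},\qquad
\|A_{m,n}|_{E_k^s}\|\le C_Ne^s ,
\]
with $C_N=(Me^\chi)^{2N}$.  Together these bounds imply (\ref{good}).
$\Box$

\begin{lem}\label{parts}
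For every continuous vector field $w$ on $\T^d$ and every $\eta>0$ there is
$C$ such that, for all large $k$ and all $\varphi\in C^1(\T^d)$,
\[
\Big|\int D\varphi\cdot w\,d\mu_k\Big|\le
\Big(\eta+\int\dist(w,E^u)\,d\mu\Big)\|D\varphi\|_\infty
+C\|\varphi\|_\infty .
\]
\end{lem}

\head{Proof:} We may assume that $|w|\le1$ and that $\eta$ is small, and it
is enough to obtain the inequality with $O(\eta)$ in place of $\eta$.  The
implied constants will depend only on $d$.  Take $K$ from Lemma
\ref{blocks}, and take $r$ so small that the bounds in Lemma
\ref{discs}(b) and (c) are at most $\eta$.  Cover $\T^d$ by finitely many
open cubes $Q$ of diameter less than $r/4$, on each of which $w$ varies by
at most $\eta$.  Let $\{\psi_Q\}$ be a smooth partition of unity with
$\psi_Q$ compactly supported in $Q$.  None of these choices depends on $k$.

Fix a large $k$.  For a point $x$ with good backward orbit let $W(x)$ be
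the image of the map $y_0$ of Lemma \ref{discs}.  The discs
$T_k^{-n}W(x)$ shrink exponentially, so for almost every such $x$ they
eventually lie in the local unstable manifolds of the points $T_k^{-n}x$.
Thus $W(x)$ is an open subset of $W^u(x)$.  Let $\xi$ be given by (F2) for
$\mu_k$.  The partition $T_k^n\xi$ also has the properties in (F2).  The
point $T_k^{-n}x$ has law $\mu_k$, and the intrinsic diameter of
$T_k^{-n}W(x)$ tends to zero uniformly.  We may therefore choose $n$, and a
set $G$ of good points with $\mu_k(G)\ge1-2\eta$, so that
$W(x)\subseteq(T_k^n\xi)(x)$ for $x\in G$.

Fix a typical atom $A$ of $T_k^n\xi$, with conditional measure $m_A$, and
fix a cube $Q$.  For $x\in G\cap A\cap Q$ let $\Pi$ be the component of
$W(x)\cap Q$ that contains $x$.  By Lemma \ref{discs}(b), the points of
$\Pi$ have parameters $|v|\le r/2$.  Hence $\Pi$ is a component of
$W^u(x)\cap Q$ in the leaf topology.  The sets $\Pi$ obtained in this way
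are therefore disjoint or equal.  They are countable in number, lie in $A$,
and cover $G\cap A\cap Q$.

By (F2) and Lemma \ref{discs}(b) and (c), the density of $m_A$ on $\Pi$ in
the parameter $v$ is constant up to a factor $1+O(\eta)$.  Let $a$ be the
orthogonal projection of $w(x)$ on $E_k^u(x)$.  At almost every
$y=y_0(v)\in\Pi$, the tangent space $E_k^u(y)$ is within $O(\eta)$ of
$E_k^u(x)$, and so
\[
|w(y)-Dy_0(v)a|\le\dist(w(y),E_k^u(y))+O(\eta).
\]
The function $(\psi_Q\varphi)\circ y_0$ has compact support in the
parameter domain of $\Pi$.  Its derivative in the direction $a$ thus has
integral zero with respect to $dv$.  These three facts give
\begin{align*}
\Big|\int_\Pi\psi_Q\,D\varphi\cdot w\,dm_A\Big|\le{}&
\|D\varphi\|_\infty\int_\Pi\psi_Q\big(\dist(w,E_k^u)+O(\eta)\big)dm_A\\
&+2\|D\psi_Q\|_\infty\|\varphi\|_\infty\,m_A(\Pi).
\end{align*}
The rest of $A$ contributes at most
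$\|D\varphi\|_\infty\int_{A\setminus G}\psi_Q\,dm_A$.  Sum over $\Pi$ and
$Q$, and integrate over $A$.  The lemma follows, because
$\int\dist(w,E_k^u)\,d\mu_k\to\int\dist(w,E^u)\,d\mu$ by Lemma
\ref{blocks}. $\Box$

\medskip
The next result is a global version of Allard's strong constancy lemma
\cite{All86}.  The singular integral argument in its proof is due to Allard
and to De Philippis and Rindler \cite{DePRin16}.

\begin{lem}\label{allard}
Let probability measures $\nu_k$ on $\T^p$ converge weakly to $\nu$.
Suppose that for each $\eta>0$ there is $C$ such that
\be\label{weakder}
\Big|\int\partial_i\varphi\,d\nu_k\Big|\le
\eta\|D\varphi\|_\infty+C\|\varphi\|_\infty
\ee
for all large $k$, all $i\le p$ and all smooth $\varphi$.  Then $\nu$ has a
density and $\|\nu_k-\nu\|\to0$.
\end{lem}

\head{Proof:} Let $B=(-2,2)^p$ and $B'=[0,1]^p$.  We first show that for
each $\theta>0$ there is $\delta>0$ with the following property.  If
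$h\ge0$, $X=(X_{ij})$ and $Y=(Y_i)$ are smooth and integrable on $B$, and
\be\label{div}
\partial_ih=\sum_j\partial_jX_{ij}+Y_i\qquad(1\le i\le p),
\ee
then
\be\label{local}
\int_B(|X|+|Y|)\le\delta\int_Bh\quad\Longrightarrow\quad
\inf_{c\in\R}\int_{B'}|h-c|\le\theta\int_Bh .
\ee
Otherwise there are counterexamples $h_l$ with $\int_Bh_l=1$ and
$X^l,Y^l\to0$ in $L_1$.  Along a subsequence $h_l$ converges as a
distribution to a constant $c$.  Take a smooth $\zeta\ge0$, compactly
supported in $B$ and equal to one on $B'$, and regard $\zeta h_l$ as a
function on $\R^p/(4\Z)^p$.  It satisfies (\ref{div}) with $\zeta X^l$ in
place of $X$, and with functions $\tilde Y^l$, bounded in $L_1$, in place
of $Y$.  Therefore $\zeta h_l=a_l+b_l$, where
\[
a_l={\rm mean}(\zeta h_l)+\sum_i\partial_i\Delta^{-1}\tilde Y_i^l,\qquad
b_l=\sum_{i,j}\partial_i\partial_j\Delta^{-1}(\zeta X_{ij}^l).
\]
The operator $\partial_i\Delta^{-1}$ is convolution with an integrable
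kernel, and so is compact on $L_1$.  We may thus assume that $a_l$
converges in $L_1$.  The weak type $(1,1)$ inequality of Calder\'on and
Zygmund shows that $b_l\to0$ in measure.  Since $\zeta h_l\ge0$, the
negative part of $b_l$ is at most $|a_l|$, and so tends to zero in $L_1$.
As $\int b_l=0$, it follows that $b_l\to0$ in $L_1$.  Thus $\zeta h_l$
converges in $L_1$, necessarily to $\zeta c$.  This contradiction proves
(\ref{local}).

By (\ref{weakder}) and the Hahn--Banach theorem, $\nu_k$ satisfies
(\ref{div}) as a distribution, with measures $X$ and $Y$ of norms $O(\eta)$
and $O(C)$.  Any mollification $h$ of $\nu_k$ satisfies the same equation
with smooth $X,Y$ and the same bounds.  Partition $\T^p$ into cells of side
$s$, and apply (\ref{local}) to each cell after rescaling.  Rescaling
replaces $Y$ by $sY$, and the enlarged cells overlap at most $4^p$ times.
The cells for which the hypothesis of (\ref{local}) fails have total mass
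$O((\eta+sC)/\delta)$.  So the $L_1$ distance from $h$ to the functions
that are constant on cells is $O(\theta+(\eta+sC)/\delta)$.  The same bound
holds for $\nu_k$, since this space of functions is finite dimensional and
the norm is weakly lower semicontinuous.

Choosing $\theta$, $\eta$ and $s$ in that order makes the bound as small as
we wish, for all large $k$.  Hence $\{\nu_k\}$ is totally bounded in norm,
and its norm limit points are absolutely continuous.  Each of them equals
$\nu$. $\Box$

\head{Proof of Proposition \ref{cont}:} (a) Decompose the $i$th coordinate
vector $e_i$ along $E^u(x)\oplus E^s(x)$.  Replace both components by zero
on a set of small measure so that they become bounded, and approximate them
in $L_1(\mu)$ by continuous fields.  This gives continuous $w,w'$ with
\[
\int\big(|e_i-w-w'|+\dist(w,E^u)+\dist(w',E^s)\big)\,d\mu<\eta .
\]
By (F1), Lemma \ref{parts} applies to $w$ and the maps $T_k$, and also to
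$w'$ and the maps $T_k^{-1}$.  By weak convergence,
$\int|e_i-w-w'|\,d\mu_k<\eta$ for large $k$.  Thus $\mu_k$ satisfies
(\ref{weakder}) with $4\eta$ in place of $\eta$, and Lemma \ref{allard}
applies.

(b) By (S2) there is a measurable field in $E^u$ on which $Dg$ takes the
value one.  Truncating and approximating it gives a continuous $w$ with
\[
\int\big(|Dg\cdot w-1|+\dist(w,E^u)\big)\,d\mu<\eta .
\]
For a smooth function $\varphi$ of one variable,
\[
\Big|\int\varphi'\circ g_k\,d\mu_k\Big|\le
\Big|\int D(\varphi\circ g_k)\cdot w\,d\mu_k\Big|
+\|\varphi'\|_\infty\int|Dg_k\cdot w-1|\,d\mu_k .
\]
By Lemma \ref{parts}, the measures $(g_k)_*\mu_k$ satisfy (\ref{weakder})
with a fixed multiple of $\eta$.  They are supported in a fixed interval,
which we regard as part of a circle, and Lemma \ref{allard} applies with
$p=1$. $\Box$

\head{Definition:} In part (a) of Theorem \ref{thm2}, a {\em model} is a
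pair $(T,g)$ with $T$ a $C^{1+}$ diffeomorphism and $g$ the identity, and
$\cK_M$ is the set of models with $T\in\cD_M$.  In part (b), a model is a
pair $(T,g)$ of a $C^{1+}$ diffeomorphism and a real $C^{1+}$ function
satisfying (S3).  In this case $\cK_M$ consists of the models for which
$T\in\cD_M$, $|g|\le M$, $Dg$ obeys the bounds (\ref{holder}), and
$|\Psi_M(x)-\Psi_M(y)|\ge|x-y|/M$ for all $x,y$.  In both cases the sets
$\cK_M$ are compact in $C^1$ and increase to the set of all models.  A
triple $(T,g,\mu)$ is {\em admissible} if it meets the conditions in the
definition of $\Omega_C$, or of $\Omega_S$, respectively.

\begin{lem}\label{ident}
Let $(T,g,\mu)$ be admissible and let $z$ be regular for $\mu$.  Suppose
that a model $(T',g')$ and a point $z'$ satisfy $g'(T'^iz')=g(T^iz)$ for
all $i\ge0$.  Then $z'$ is regular for a measure $\mu'$ such that
$(T',g',\mu')$ is admissible, $g'_*\mu'=g_*\mu$, and
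$\Lambda_j(T',\mu')=\Lambda_j(T,\mu)$ for all $j$.
\end{lem}

\head{Proof:} The closure of the orbit of $z$ is $Z=\supp\mu$.  Since $\mu$
is thick, two $C^1$ maps that agree on a relatively open subset of $Z$ have
the same derivative there, by the implicit function theorem.  In part (a)
this shows that $T'=T$ and $DT'=DT$ on $Z$, and we take $\mu'=\mu$.

In part (b) choose $L$ so that both delay maps $\Psi=\Psi_L$ and
$\Psi'=\Psi'_L$ are embeddings.  Then $\Psi'(T'^iz')=\Psi(T^iz)$.  Hence
$H=\Psi'^{-1}\circ\Psi$ is a homeomorphism of $Z$ onto the orbit closure of
$z'$, with $Hz=z'$.  Near each point of $Z$ it extends to a $C^1$ map,
since $\Psi'$ has local $C^1$ left inverses.  On $Z$ we have
\[
\Psi'\circ H=\Psi,\qquad T'\circ H=H\circ T,\qquad g'\circ H=g .
\]
By thickness $DH$ is well defined on $Z$, and these identities may be
differentiated there.  The first shows that $DH$ is invertible on the
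compact set $Z$.  Thus $\mu'=H_*\mu$ is thick and ergodic, and has the same
entropy as $\mu$.  The second shows that it has the same exponents, that
$DH$ maps unstable spaces to unstable spaces, and that $z'$ is regular.
The third gives (S2) and $g'_*\mu'=g_*\mu$. $\Box$

\head{Proof of Theorem \ref{thm2}:} The two parts are treated together.
The sequences in $\Omega_S$ have limiting densities by Proposition
\ref{cont}(b), applied to a constant sequence.

For each $M$, fix a countable list of admissible triples with model in
$\cK_M$ that is dense among all such triples.  Density refers jointly to
the $C^1$ distance $d_1$ between models, to the distance $\rho$ between
measures, and to the numbers $\Lambda_j$.  Given $x_1,\ldots,x_n$, let
$M_n$ be the least $M$ for which the compact set
\[
\F_n=\{(T,g,z)\in\cK_M\times\T^d:\ g(T^{i-1}z)=x_i\mbox{ for } i\le n\}
\]
is nonempty.  With this value of $M$, define
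\[
\hat\Lambda_{j,n}=\max_{(T,g,z)\in\F_n}\frac1n\log\|\wedge^jDT^n(z)\| .
\]
Give each triple $(S,h,\nu)$ in the $M_n$th list the score
\[
\min_{(T,g,z)\in\F_n}
\Big[d_1\big((S,h),(T,g)\big)+\rho\big(\nu,m_n(T,z)\big)\Big]
+\sum_{j=1}^d|\Lambda_j(S,\nu)-\hat\Lambda_{j,n}| .
\]
Let $(S_n,h_n,\nu_n)$ be the first triple whose score is within $1/n$ of
the infimum, and let $\phi_n$ be the density of $(h_n)_*\nu_n$.  Put
$\phi_n=0$ if $M_n$ does not exist or the list is empty.

Suppose that $\bx$ belongs to the class in question.  Let $f$ be its
limiting density, and let $\Lambda_j$ be the sums of exponents of a system
that generates it.  The integers $M_n$ are nondecreasing and bounded, and
so are eventually equal to some $M$.  From then on the sets $\F_n$ decrease
to a nonempty set $\F_\infty$, to each member of which Lemma \ref{ident}
applies.

Consider any points $(T_n,g_n,z_n)\in\F_n$.  Every subsequence has a
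further subsequence converging to some $(T',g',z')\in\F_\infty$.  Let
$\mu'$ be the measure given by Lemma \ref{ident}.  Along this subsequence
\be\label{hidden}
m_n(T_n,z_n)\to\mu' .
\ee
In part (a) this holds because $m_n(T_n,z_n)=\hat\mu_n$.  In part (b), the
points $T_n^iz_n$ and $T'^iz'$ have the same image under their respective
delay maps $\Psi_M$ when $i<n-M$.  The delay maps converge uniformly to an
embedding, so $\max_{i<n-M}|T_n^iz_n-T'^iz'|\to0$, and (\ref{hidden})
follows.

We show next that $\hat\Lambda_{j,n}\to\Lambda_j$.  Any fixed member of
$\F_\infty$ gives $\liminf_n\hat\Lambda_{j,n}\ge\Lambda_j$.  For the other
direction, let $(T_n,g_n,z_n)$ attain the maximum.  Splitting the product
into blocks of length $N$ and averaging over the alignments gives
\[
\hat\Lambda_{j,n}\le\frac1N\int\log\|\wedge^jDT_n^N\|\,dm_n(T_n,z_n)
+O(N/n).
\]
Along a subsequence as in (\ref{hidden}), the right side tends to
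$N^{-1}\int\log\|\wedge^jDT'^N\|\,d\mu'$.  The infimum of this over $N$ is
$\Lambda_j$, as required.

A fixed member of $\F_\infty$ provides an admissible triple with model in
$\cK_M$.  Approximating it by members of the list shows that the infimum of
the scores tends to zero.  The score of $(S_n,h_n,\nu_n)$ therefore tends
to zero as well.  By (\ref{hidden}), every subsequence has a further
subsequence along which
\[
(S_n,h_n)\to(T',g'),\qquad\nu_n\to\mu',\qquad
\Lambda_j(S_n,\nu_n)\to\Lambda_j(T',\mu'),
\]
where $(T',g',\mu')$ is admissible and $g'_*\mu'=\mu_f$.  Proposition
\ref{cont} gives $\|(h_n)_*\nu_n-\mu_f\|\to0$ along this subsequence, and
hence along the whole sequence. $\Box$

\section{Proof of Theorem \protect\ref{thm3}}\label{PT3}

Let $\cX$ be the set of $C^1$ circle maps $S$ of degree two that preserve
$\lambda$, fix $0$, and satisfy $\min S'>3/2$.  Quas \cite{Qua96} built a
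nonergodic Lebesgue preserving $C^1$ expanding map from the example of
Bramson and Kalikow \cite{BraKal93}.  We adapt their ideas to show that
such maps are dense.

\begin{lem}\label{split}
Every $S\in\cX$ is a $C^1$ limit of maps in $\cX$ for which $\lambda$ is
the average of two distinct ergodic measures.  These measures have full
support and converge weakly to $\lambda$.
\end{lem}

\head{Proof:} Let $\bar S:\R\to\R$ be the lift of $S$ that fixes $0$.
Invariance of $\lambda$ means that the derivative $q$ of $\bar S^{-1}$
satisfies $q(y)+q(y+1)=1$.  Mollifying $q$ preserves this identity, so we
may assume that $S$ is smooth.  Put
$L\varphi(y)=\sum_{Sx=y}\varphi(x)/S'(x)$.  For a smooth expanding map it
is classical that $L^n\varphi\to\int\varphi\,d\lambda$ uniformly for every
continuous $\varphi$.

Define $w(x)=\cos\pi\bar S(x)$, $v=w-(Lw)\circ S$, and
$\kappa(y)=2\cos^2\pi y$.  The values of $w$ at the two preimages of $y$
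are $\pm\cos\pi y$.  The function $\kappa$ vanishes only at $1/2$, and the
only fixed point of $S$ is $0$.  Hence $\kappa+\kappa\circ S\ge2c$ for some
$c\in(0,1]$.

For a continuous $b$ with $|b|\le1/4$, put $p_b=1/S'+(b\circ S)w$.  This
function takes values in $[1/12,11/12]$ and sums to one over the preimages
of each point.  Call a probability measure $m$ a {\em $b$-measure} if
\[
\int\varphi\,dm=\int\sum_{Sx=y}p_b(x)\varphi(x)\,dm(y)
\quad\mbox{for all continuous } \varphi .
\]
The $b$-measures form a nonempty compact convex set of $S$-invariant
measures, and the only $0$-measure is $\lambda$.  The bounds on $p_b$ show
that $b$-measures are nonatomic and have full support.  Under a $b$-measure
the function $D=v-(b\kappa)\circ S$ has conditional mean zero given $Sx$,
and $|D|\le3$.  The functions $D\circ S^i$ are therefore orthogonal.
Writing $A_N\varphi=N^{-1}\sum_{i<N}\varphi\circ S^i$, we have
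\be\label{orth}
\int|A_ND|\,dm\le3/\sqrt N .
\ee

Fix $0<a\le1/12$ and put $a_j=a(3/4)^j$, so that $\sum_{i>j}a_i=3a_j$.  Let
$\theta=c/24$, and choose even integers $N_j$ with
$6/(ca_j\sqrt{N_j})\le\theta^j/2$.  Define continuous functions
$s_1,s_2,\ldots$ recursively, letting $s_j$ be the truncation to $[-1,1]$
of
\be\label{sj}
\frac1{ca_j}\,A_{N_j}\Big[v-\Big(\kappa\sum_{i<j}a_is_i\Big)\circ S\Big].
\ee
Put $b=\sum_{j\ge1}a_js_j$.  We claim that there is more than one
$b$-measure.

Fix $J$, and put $t_i=s_i$ for $i\le J$ and $t_i=1$ for $i>J$.  Let
$b^J=\sum a_it_i$, let $m$ be a $b^J$-measure, and put
$e_j=\int(1-t_j)\,dm$.  With $D$ formed from $b^J$, the bracket in
(\ref{sj}) for $j\le J$ equals
\[
D+\Big(\kappa\sum_{i\ge j}a_it_i\Big)\circ S\ \ge\
D+2a_j\,\kappa\circ S-2\sum_{i>j}a_i(1-t_i)\circ S .
\]
Since $A_{N_j}(\kappa\circ S)\ge c$, we have $s_j=1$ unless
\[
|A_{N_j}D|+2\sum_{i>j}a_iA_{N_j}\big((1-t_i)\circ S\big)>ca_j .
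\]
By Markov's inequality and (\ref{orth}),
\[
e_j\le\frac6{ca_j\sqrt{N_j}}+\frac{12}c\,\sup_{i>j}e_i .
\]
As $e_i=0$ for $i>J$, downward induction gives $e_j\le\theta^j$ for all
$j$.  Letting $J\to\infty$ along a subsequence, we obtain a $b$-measure
under which $s_1$ has positive mean.  The same argument with $t_i=-1$ for
$i>J$ gives one under which its mean is negative.  This proves the claim.

There are thus two distinct extreme $b$-measures $m_+$ and $m_-$.  They are
ergodic, because the normalized restriction of a $b$-measure to an
invariant set is a $b$-measure.  Put $m=(m_++m_-)/2$ and $H(x)=m[0,x]$.
Then $H$ is a homeomorphism of the circle, and $HSH^{-1}$ preserves
$\lambda=(H_*m_++H_*m_-)/2$.  For short arcs $I$ we have
$m(SI)=\int_Ip_b^{-1}dm$, so $HSH^{-1}$ has the continuous derivative
$(1/p_b)\circ H^{-1}$.  As $a\to0$, every weak limit of $m_\pm$ is a
$0$-measure, and so equals $\lambda$.  Hence $H$ tends uniformly to the
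identity, $HSH^{-1}\to S$ in $C^1$, and $H_*m_\pm\to\lambda$. $\Box$

\head{Proof of Theorem \ref{thm3}:} The argument is a diagonal construction
like that of \cite{NMK98}, except that the sequence must now remain an
orbit.  Call $(S,y)$ a {\em split pair} if $S$ preserves $\lambda$ and $y$
is regular for an ergodic measure with density $2I_A$, where
$\lambda(A)=1/2$.  In each of the two cases we will show how to choose
split pairs $(S_k,y_k)$ successively so that the following hold.
\begin{itemize}
\item[(i)] Each pair can be taken arbitrarily close to the preceding one.
\item[(ii)] If the steps are small enough, the pairs converge to $(S,y)$,
where $\lambda$ is ergodic for $S$ and $y$ is regular for $\lambda$.
\item[(iii)] For every $C^\infty$ diffeomorphism $G$ in a fixed
neighborhood of the identity, the sequences $(GS_k^iy_k)_{i\ge0}$ and
$(GS^iy)_{i\ge0}$ belong to the class in question.
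\end{itemize}

Granting this, suppose that $\{\phi_n\}$ is consistent.  Let $\nu_k$ be the
measure for which $y_k$ is regular, and let $G_1$ be the identity.  Given
$G_k$ and $(S_k,y_k)$, choose $n_k>n_{k-1}$ so that the estimate based on
the first $n_k$ terms of $(G_kS_k^iy_k)_i$ is within $1/4$ of the density
of $(G_k)_*\nu_k$.  These terms are distinct, since $\nu_k$ is nonatomic.
If $(S_{k+1},y_{k+1})$ is close enough to $(S_k,y_k)$, a perturbation by
bump functions gives a diffeomorphism $G_{k+1}$, as close to $G_k$ in
$C^\infty$ as we wish, such that
\[
G_{k+1}S_{k+1}^iy_{k+1}=G_kS_k^iy_k\qquad(0\le i<n_k).
\]
Take the steps so small that $G_k$ converges to a diffeomorphism $G$ near
the identity.  The sequence $(GS^iy)_i$ is in the class and has limiting
measure $G_*\lambda$.  For every $k$ it begins with the same $n_k$ terms as
$(G_kS_k^iy_k)_i$.  But
\[
\|(G_k)_*\nu_k-(G_k)_*\lambda\|=\|\nu_k-\lambda\|=1
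\quad\mbox{and}\quad\|(G_k)_*\lambda-G_*\lambda\|\to0 .
\]
The error at time $n_k$ is therefore at least $3/4-o(1)$, which is a
contradiction.  It remains to construct the pairs.

\medskip
(a) The ergodic maps form a $G_\delta$ subset of $\cX$ that contains the
smooth maps.  Write it as $\bigcap_k\cO_k$, with each $\cO_k$ open and
dense.  By Lemma \ref{split} we may keep $S_k\in\cO_k$ and
$\rho(\nu_k,\lambda)<2^{-k}$.  Small steps then ensure that the limit $S$
lies in $\cX$ and is ergodic.  Regularity for these maps only requires
convergence of the empirical measures, because the supports are full and
the logarithm of the derivative is continuous.

Given $(S_k,y_k)$, choose $S_{k+1}$ near $S_k$, with an ergodic measure
$\nu_{k+1}$ as above and a point $y^*$ regular for $\nu_{k+1}$.  By the
structural stability of expanding maps, there is a point $y'$ whose
$S_{k+1}$-orbit is uniformly close to the $S_k$-orbit of $y_k$.  For large
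$l$, let $y_{k+1}$ be a preimage of $y^*$ under $S_{k+1}^l$ with
\[
|S_{k+1}^iy_{k+1}-S_{k+1}^iy'|\le(2/3)^{l-i}\qquad(0\le i\le l).
\]
This gives a split pair that satisfies (i).  For $n\le l$, the measure
$m_n(S_{k+1},y_{k+1})$ is within $2/l$ of $m_n(S_{k+1},y')$.  For $n>l$ it
equals
\[
\frac ln\,m_l(S_{k+1},y_{k+1})+\frac{n-l}n\,m_{n-l}(S_{k+1},y^*).
\]
Here $m_l(S_{k+1},y_{k+1})$ is near $\nu_k$.  Replacing
$m_{n-l}(S_{k+1},y^*)$ by $\nu_{k+1}$ causes an error that tends to zero as
$l\to\infty$, uniformly in $n>l$.  We can therefore arrange that
\[
\sup_n\rho\big(m_n(S_{k+1},y_{k+1}),m_n(S_k,y_k)\big)\le2^{2-k}.
\]
Summing gives $\limsup_n\rho(m_n(S,y),\lambda)\le2^{3-k}+2^{-k}$ for every
$k$, which proves (ii).  Property (iii) holds because conjugation by a map
near the identity keeps the derivative above one.

\medskip
(b) Let $\mathcal Y$ be the closure, in the group of $C^\infty$
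diffeomorphisms of $\T^2$, of the maps $HRH^{-1}$ with $R$ a translation
and $H$ an area preserving diffeomorphism.  Let $\cO_k$ now be the set of
$S\in\mathcal Y$ such that, for some $N$,
\[
\sup_y\rho(m_N(S,y),\lambda)<1/k\quad\mbox{and}\quad
\sup_y\|DS^N(y)\|<e^{N/k}.
\]
This set is open.  It is dense because it contains the conjugates of
minimal translations.  A map in $\bigcap_k\cO_k$ is uniquely ergodic, has
zero exponents, and has every point regular for $\lambda$.  It is thus
enough to show that the split pairs with zero exponents are dense in
$\mathcal Y\times\T^2$.  We can then take $S_k\in\cO_k$, with steps so
small that the limit remains in every $\cO_k$.

Consider the annulus $\T\times[0,1/2]$, and the $C^\infty$ closure of the
conjugates of its rotations by area preserving diffeomorphisms equal to the
identity near the boundary.  By the theorem of Anosov and Katok
\cite{AnoKat70} (see also \cite{FayKat04}), the ergodic maps form a dense
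$G_\delta$ subset of this space.  The maps whose derivatives grow
subexponentially form another, by the argument just given.  Take a map in
both sets and place a copy on each half of $\T^2$.  The result lies in
$\mathcal Y$, has zero exponents, and has two ergodic components of area
$1/2$.  Every horizontal translation is a limit of such maps.  Every
rational translation is conjugate to a horizontal one by an element of
$SL_2(\Z)$.  Maps with zero exponents and two ergodic components of area
$1/2$ are therefore dense in $\mathcal Y$.  For each of them, almost every
$y$ gives a split pair. $\Box$

\end{document}
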